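\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\fin}{\mathrm{Fin}}
\newcommand{\Baire}{\mathrm{Baire}}
\newcommand{\EIJ}{E^{\I,\J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\numberwithin{equation}{section}

\begin{document}

\title[Ideal equal Baire classes: a short proof]
{A short proof of the characterization of ideal equal Baire classes}
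\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kwela and Staniszewski which describes
the ideal equal limits of quasi-continuous functions. The sequences needed in
its three cases all come from one lemma about graphs on $\omega$. We also show
that two assertions in their companion theorem on continuous functions are
false, and we prove a corrected version.
\end{abstract}

\maketitle

\section{Introduction}

Grande (see \cite{Gr}) described the Baire system generated by the
quasi-continuous functions. Natkaniec and Szuca (see \cite{NS1} and \cite{NS2})
did the same for ideal convergence and ideal discrete convergence, following
the work on continuous functions in \cite{DSR}, \cite{FS} and \cite{LR}. Kwela
and Staniszewski then turned to $(\I,\J)$-equal convergence. They divided the
pairs of non-orthogonal ideals with $\I$ coanalytic into three q-types. On a
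metric Baire space $X$, the limits of quasi-continuous functions form the class
$PWD_0(X)$ for the first q-type, form $PWD(X)$ for the second, and include all
functions with the Baire property for the third (see \cite[Theorem 4.21]{KS};
our references are to the arXiv version). We give a short proof of this theorem
at full strength (Theorem \ref{mainq}).

The hard part is to construct the convergent sequences, and in \cite{KS} each
q-type has its own argument. The first and third rely on constructions from
\cite{NS2}, and the second and third rely on the critical ideal $\mathcal{WR}$
of \cite{K}. The second also needs three interlocking families of semi-open
sets, built recursively from a decomposition lemma of Bors\'{\i}k.

We replace these constructions by Lemma \ref{repair}. Put a graph on the set of
indices. Under a simple boundedness condition, functions which are
quasi-continuous off nowhere dense sets can be made quasi-continuous so that
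two adjacent terms are never altered at the same point. The set on which a term
is altered is defined by a single inequality between distances. The coloring
which shows that an ideal is not weakly Ramsey gives at once a suitable graph
whose independent sets lie in the ideal, so the alterations do not affect
convergence.

The paper \cite{KS} has a second characterization, for continuous functions and
three c-types (see \cite[Theorem 5.12]{KS}). That theorem cannot be proved as
stated. Example \ref{counter} refutes one inclusion in its part (2), for every
$n$, and one implication in its part (3), for $n=1$. We prove all its other
assertions, together with substitutes for these two (Theorem \ref{mainc}).

No lemma of \cite{KS}, \cite{FS}, \cite{NS1} or \cite{NS2} is assumed. Besides
classical facts about real functions and Borel sets, we use only two known
dichotomies for coanalytic ideals. They are quoted in \cite{KS} as well, and
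serve only to show that every pair has a type.

Section \ref{prel} fixes the notation, and Section \ref{basic} contains a
convergence lemma used for both families of functions. Sections \ref{secq} and
\ref{secc} treat quasi-continuous and continuous functions, respectively, and
each ends with its characterization.

\section{Preliminaries}\label{prel}

\subsection{Ideals}

Ideals live on $\omega$, or on another countably infinite set identified with
it, and contain the ideal $\fin$ of finite sets. The words Borel and coanalytic
refer to the Cantor space $\mathcal P(\omega)$. The filter dual to $\I$ is
denoted by $\I^*$. Two ideals are \emph{orthogonal} if $\omega$ is the union of
a member of one and a member of the other. We write $\I\sqcup A$ and
$\I\sqcup(A_m)$ for the ideals generated by $\I$ together with a set $A$ or
with the sets $A_0,A_1,\dots$. The former is the special case of a constant
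sequence. Thus $M\in\I\sqcup(A_m)$ if and only if
$M\setminus(A_0\cup\dots\cup A_m)\in\I$ for some $m$. It follows that
$\I\sqcup(A_m)$ is coanalytic whenever $\I$ is, and that
\begin{equation}\label{drop}
\text{if $M\in\I\sqcup(A_m)$ and every $M\cap A_m$ is finite, then $M\in\I$.}
\end{equation}
If $\I,\J$ are non-orthogonal and $(A_m)\subset\J$, then $\I\sqcup(A_m)$ is
proper.

\subsection{Ideal convergence}

A function $f\colon X\to\R$ is an \emph{$(\I,\J)$-equal limit} of
$(f_i)_{i\in\omega}$ if there are reals $\eps_i>0$ such that
\begin{equation}\label{conv}
L_m=\{i:\eps_i\geq 2^{-m}\}\in\J,\qquad
F_x=\{i:|f_i(x)-f(x)|<\eps_i\}\in\I^*
\end{equation}
for all $m\in\omega$ and $x\in X$. Whenever such a limit is considered,
$\eps_i$, $L_m$ and $F_x$ have this meaning. For $\F\subset\R^X$, the set of
these limits of sequences from $\F$ is $(\I,\J)(\F)$, and $(\I,\J)_n$ is the
$n$-th iterate of this operation. \emph{Equal} convergence is the case
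$\I=\J=\fin$. A sequence $(h_m)$ converges \emph{discretely} to $f$ if for each
$x$ we have $h_m(x)=f(x)$ for all large $m$ (see \cite{CL1}).

\subsection{Real functions}

A function $f\colon X\to\R$ is \emph{quasi-continuous at $x$} if, for each
$\eta>0$, every neighbourhood of $x$ contains a non-empty open set on which
$|f-f(x)|<\eta$. Adding a continuous function preserves this property. We use
the following classes:
\begin{itemize}
\item $C(X)$ and $QC(X)$, the continuous and the quasi-continuous functions;
\item $PWD_0(X)$, the functions quasi-continuous at each point of a dense open
set;
\item $PWD(X)$, the functions with a dense set of continuity points;
\item $\Baire(X)$, the functions with the Baire property.
\end{itemize}
Every $f\in\Baire(X)$ has a continuous restriction to a comeager set (see
\cite[8.38]{Ke}). The oscillation of $f$ at $x$ is $\osc f(x)$, and $\chi_P$ is
the characteristic function of $P$. In a metric space, $d(x,\emptyset)=\infty$.

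\section{A basic property of ideal equal convergence}\label{basic}

\begin{lemma}\label{transfer}
Let $\K=\I\sqcup(A_m)$ with $(A_m)\subset\J$, and let $k\colon\omega\to\omega$
have all its fibers in $\K$. Suppose that $(h_m)$ converges discretely to $f$,
and that $f_i\in\F$ satisfy
\[
R_x=\{i:|f_i(x)-h_{k(i)}(x)|\geq 2^{-i}\}\in\I\quad\text{for all }x\in X.
\]
Then $f\in(\I,\J)(\F)$ in each of the following cases:
\begin{itemize}
\item[(a)] $|h_m-f|\leq 2^{-m}$ for all $m$;
\item[(b)] $\K=\I\sqcup A$ for some $A\in\J$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $M_x=\{i:h_{k(i)}(x)\neq f(x)\}$ is a finite union of fibers.

(a) Split each fiber into a part in $\I$ and a part in $\J$, and let $J$ be the
union of the latter parts. Put $\eps_i=2^{-i}+2^{-k(i)}\chi_J(i)$. Then each
$L_m$ is in $\J$, and $\omega\setminus F_x\subset R_x\cup(M_x\setminus J)\in\I$.

(b) Put $\eps_i=2^{-i}$ for $i\notin A$. For $i\in A$ put $\eps_i=i+1$ and
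replace $f_i$ by one fixed member of $\F$, as in \cite[Lemma 3.8]{KS}. Up to
finite sets, $L_m\subset A$ and
$\omega\setminus F_x\subset R_x\cup(M_x\setminus A)\in\I$.
\end{proof}

\section{Ideal equal limits of quasi-continuous functions}\label{secq}

\subsection{Graphs and the q-types}

An ideal $\K$ is \emph{$\omega$-$+$-diagonalizable} if there are sets
$H_0,H_1,\ldots\notin\K$ such that every member of $\K^*$ contains one of them.
It is \emph{not weakly Ramsey} if there are maps $c\colon[\omega]^2\to2$ and
$e\colon\omega\to2$ such that $\K$ contains all $c$-homogeneous sets and all
the sets $\{j\neq i:c(\{i,j\})=e(i)\}$.

\begin{definition}[\cite{KS}]\label{types}
With $A$ and $A_m$ ranging over $\J$, the pair $(\I,\J)$ has
\begin{enumerate}
\item the \emph{first q-type} if every $\I\sqcup(A_m)$ is
$\omega$-$+$-diagonalizable;
\item the \emph{second q-type} if every $\I\sqcup A$ is
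$\omega$-$+$-diagonalizable, while some $\I\sqcup(A_m)$ is not weakly Ramsey;
\item the \emph{third q-type} if some $\I\sqcup A$ is not weakly Ramsey.
\end{enumerate}
\end{definition}

The following dichotomy expresses the determinacy of a game of Laflamme (see
\cite[Theorem 2.7]{La}, \cite[Section 5]{KSa} and \cite{KZ}; for the
formulation by colorings see \cite[Proposition 3.3]{K}).

\begin{theorem}\label{dichq}
Every proper coanalytic weakly Ramsey ideal is $\omega$-$+$-diagonalizable.
\end{theorem}

A \emph{graph} is a symmetric irreflexive relation $\sim$ on $\omega$. A set is
\emph{independent} if no two of its elements are adjacent. Call
$k\colon\omega\to\omega$ \emph{locally bounded} if it is bounded on
$\{j:j\sim i\}$ for each $i$.

\begin{lemma}\label{graph}
If $\K=\I\sqcup(A_m)$ is not weakly Ramsey, then there are a graph whose
independent sets belong to $\I$ and a locally bounded map $k$ whose fibers
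belong to $\K$.
\end{lemma}

\begin{proof}
We may assume that the $A_m$ are pairwise disjoint. Take $c$ and $e$ as above.
Join distinct $i,j$ if $c(\{i,j\})=e(i)=e(j)$, or if they lie in the same
$A_m$. The neighbours of any vertex form a set in $\K$. An independent set is
split by $e$ into two homogeneous sets, so it is in $\K$. It meets each $A_m$
at most once, so it is in $\I$ by \eqref{drop}.

Let $k(i)$ be the least vertex equal or adjacent to $i$. Then
$k^{-1}(m)\subset\{m\}\cup\{j:j\sim m\}\in\K$, and $j\sim i$ implies
$k(j)\leq i$.
\end{proof}

\subsection{Constructing the sequences}

The next lemma is the core of the proof. As in \cite[Lemma 4.19]{KS} and
earlier work, quasi-continuity on a nowhere dense set is obtained by
prescribing rational values close to that set. The difference lies in how the
alterations are kept apart.

\begin{lemma}\label{repair}
Let $N_0\subset N_1\subset\dots$ be closed subsets of a metric space $X$ such
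that $G=X\setminus\bigcup_rN_r$ is dense. Let $\sim$ be a graph and let $k$ be
locally bounded. Suppose that each $g_i\colon X\to\R$ is quasi-continuous at
all points outside $N_{k(i)}$. Then there are $f_i\in QC(X)$ such that
$\{i:f_i(x)\neq g_i(x)\}$ is independent for every $x\in X$.
\end{lemma}

\begin{proof}
Enumerate $\omega\times\mathbb Q$ as $(i_m,q_m)_{m\in\omega}$. Let $S_m$ be a
maximal $2^{-m}$-separated subset of $G\cap O_m$, where
\[
O_m=\{t:d(t,N_{k(i_m)})<2^{-m}\}\setminus(S_0\cup\dots\cup S_{m-1}).
\]
The $S_m$ are pairwise disjoint closed discrete subsets of $X$, all contained
in $G$. Hence $O_m$ is an open set containing $N_{k(i_m)}$. By the density of
$G$ and maximality,
\begin{equation}\label{near}
d(x,S_m)\leq 2^{-m}\quad\text{for all }x\in N_{k(i_m)}.
\end{equation}
Put $T_i=\bigcup\{S_m:i_m=i\}$. A small ball around a point outside $N_r$ meets
only finitely many of the sets $S_m$ with $k(i_m)\leq r$. Therefore
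\begin{equation}\label{acc}
\textstyle\bigcup_{k(j)\leq r}T_j\text{ has no accumulation points outside }N_r.
\end{equation}
Consider the open sets
\[
V_i=\Bigl\{x\in X:d(x,T_i)<d\Bigl(x,\bigcup_{j\sim i}T_j\Bigr)\Bigr\}.
\]
If $i\sim j$, then $V_i\cap V_j=\emptyset$. Moreover $T_i\subset V_i$. Indeed,
a point of $T_i$ is not in $\bigcup_{j\sim i}T_j$. It lies in $G$, so by
\eqref{acc} and local boundedness it is not an accumulation point of that union
either.

Fix $i$ and let $Y=X\setminus N_{k(i)}$. By \eqref{acc}, $T_i$ is closed and
discrete in $Y$. Tietze's theorem gives a continuous $u\colon Y\to\R$ which
vanishes on $Y\setminus V_i$ and equals $q_m-g_i$ on $S_m$ whenever $i_m=i$.
Let $f_i=g_i+u$ on $Y$ and $f_i=g_i$ on $N_{k(i)}$. Then $f_i$ differs from
$g_i$ only on $V_i$, which gives the required independence.

The function $f_i$ is quasi-continuous at all points of the open set $Y$. Let
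$x\in N_{k(i)}$, let $W\ni x$ be open and let $\eta>0$. Infinitely many $m$
satisfy $i_m=i$ and $|q_m-f_i(x)|<\eta$. By \eqref{near}, for one of them there
is $t\in S_m\cap W$. Since $f_i(t)=q_m$ and $f_i$ is quasi-continuous at $t$,
we have $|f_i-f_i(x)|<\eta$ on a non-empty open subset of $W$.
\end{proof}

The functions to be altered come from the usual upper regularization.

\begin{lemma}\label{approx}
Let $X$ be a Baire space and $f\in\Baire(X)$. There are closed nowhere dense
sets $N_0\subset N_1\subset\dots$ and functions $h_m$, quasi-continuous at all
points outside $N_m$, which converge discretely to $f$. If $f\in PWD(X)$, we
can also have $|h_m-f|\leq2^{-m}$.
\end{lemma}

\begin{proof}
Choose increasing closed nowhere dense sets $N_m$ so that the restriction of
$f$ to the dense set $G=X\setminus\bigcup_mN_m$ is continuous. For
$f\in PWD(X)$ take $N_m=\{x:\osc f(x)\geq2^{-m}\}$. The points near which
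$f\upharpoonright G$ is unbounded form a closed set disjoint from $G$. Add this
set to every $N_m$, which leaves $G$ unchanged. Define
\[
g(x)=\inf\{\sup f[U\cap G]:U\ni x\text{ open}\}.
\]
Then $g=f$ on $G$, $g$ is finite outside $N_0$, and $|g-f|\leq\osc f$.

Let $x\notin N_0$, let $W\ni x$ be open and let $\eta>0$. Some $t\in W\cap G$
satisfies $|f(t)-g(x)|<\eta$. By continuity this inequality persists on
$V\cap G$ for an open $V$ with $t\in V\subset W$, and then $|g-g(x)|\leq\eta$
on $V$. So $g$ is quasi-continuous at $x$. Now let $h_m=f$ on $N_m$ and $h_m=g$
elsewhere.
\end{proof}

\begin{proposition}\label{lowerq}
Let $X$ be a metric Baire space. The class $(\I,\J)(QC(X))$ always contains
$PWD_0(X)$. It contains $PWD(X)$ for pairs of the second q-type, and
$\Baire(X)$ for pairs of the third q-type.
\end{proposition}

\begin{proof}
Let $f$ be quasi-continuous outside a closed nowhere dense set $N$. Apply Lemma
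\ref{repair} to the complete graph, with $k=0$, $N_r=N$ and $g_i=f$. At each
point at most one $f_i$ differs from $f$, which proves the first assertion.

For the other two, take $\sim$ and $k$ from Lemma \ref{graph}, applied to the
ideal that is not weakly Ramsey in Definition \ref{types}. Take $N_m$ and $h_m$
from Lemma \ref{approx}. Lemma \ref{repair} with $g_i=h_{k(i)}$ yields
$f_i\in QC(X)$ such that $\{i:f_i(x)\neq h_{k(i)}(x)\}\in\I$ for all $x$. Now
use Lemma \ref{transfer}(a) for the second q-type and Lemma \ref{transfer}(b)
for the third.
\end{proof}

\subsection{Properties of the limits}

The opposite inclusions come from the category argument used in \cite{NS1} and
\cite{KS}, arranged so that one estimate covers two q-types.

\begin{proposition}\label{upperq}
Let $X$ be a Baire space and $f\in(\I,\J)(QC(X))$.
\begin{enumerate}
\item If $(\I,\J)$ has the first q-type, then $f\in PWD_0(X)$.
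\item If $(\I,\J)$ has the second q-type, then $f\in PWD(X)$.
\item If $\I$ is Borel and not orthogonal to $\J$, then $f\in\Baire(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f_i\in QC(X)$ and $\eps_i$ satisfy \eqref{conv}. Suppose that an ideal
$\K\supset\I$ is $\omega$-$+$-diagonalized by $(H_r)$. The sets
$X_r=\{x:H_r\subset F_x\}$ cover $X$, so the open set
$U=\bigcup_r\operatorname{int}\overline{X_r}$ is dense. We claim:
\begin{itemize}
\item[$(*)$] if $L_m\in\K$ and $x\in U$, then every neighbourhood $W$ of $x$
contains a non-empty open set $V$ on which $|f-f(x)|<6\cdot2^{-m}$.
\end{itemize}
We may assume that $W$ is open and $W\subset\overline{X_r}$. As $H_r\notin\K$,
there is $i\in (H_r\cap F_x)\setminus L_m$. Choose a non-empty open
$V\subset W$ on which $|f_i-f_i(x)|<2^{-m}$. For $t\in V\cap X_r$ we have
$i\in F_t$, so
\[
|f(t)-f(x)|<\eps_i+2^{-m}+\eps_i<3\cdot2^{-m}.
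\]
Given $y\in V$, the same argument with $(y,V)$ in place of $(x,W)$ produces
$t\in V\cap X_r$ with $|f(t)-f(y)|<3\cdot2^{-m}$. This proves $(*)$.

(1) Take $\K=\I\sqcup(L_m)$. By $(*)$, $f$ is quasi-continuous at each point of
$U$.

(2) For each $m$ take $\K=\I\sqcup L_m$. By $(*)$, $\osc f\leq12\cdot2^{-m}$ on
a dense open set. The intersection of these sets is dense and consists of
continuity points.

(3) For every real $a$,
\[
f(x)<a\iff\exists_m\ \{i\notin L_m:f_i(x)>a-2^{-m}\}\in\I.
\]
Indeed, if $f(x)<a-2^{1-m}$, then the displayed set misses $F_x$. Conversely,
if that set is in $\I$, non-orthogonality gives an $i\in F_x\setminus L_m$
outside it, and $f(x)<f_i(x)+2^{-m}\leq a$. Each set $\{x:f_i(x)>b\}$ lies in
the closure of its interior, so it has the Baire property. Thus the displayed
set is a Baire measurable function of $x$ with values in $\mathcal P(\omega)$.
Since $\I$ is Borel, $\{x:f(x)<a\}$ has the Baire property.
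\end{proof}

\subsection{Definable ideals}

\begin{theorem}[Kwela and Staniszewski, {\cite[Theorem 4.21]{KS}}]\label{mainq}
Let $\I$ be a coanalytic ideal and let $\J$ be an ideal not orthogonal to it.
Then $(\I,\J)$ has
\begin{enumerate}
\item the first q-type if and only if $(\I,\J)(QC(X))=PWD_0(X)$ for all metric
Baire spaces $X$;
\item the second q-type if and only if $(\I,\J)(QC(X))=PWD(X)$ for all metric
Baire spaces $X$;
\item the third q-type if and only if $(\I,\J)(QC(X))\supset\Baire(X)$ for all
metric Baire spaces $X$. For Borel $\I$ this inclusion is an equality.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{lowerq} and \ref{upperq} give the forward implications and
the last sentence. By Theorem \ref{dichq}, applied to the ideals $\I\sqcup A$
and $\I\sqcup(A_m)$, a pair of neither the first nor the third q-type has the
second. The three conditions on the right exclude each other, because Thomae's
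function is in $PWD(\R)\setminus PWD_0(\R)$ and $\chi_{\mathbb Q}$ has the
Baire property but is nowhere quasi-continuous. The converse implications
follow.
\end{proof}

\section{Ideal equal limits of continuous functions}\label{secc}

In this section $X$ is perfectly normal. Write $\F^p$, $\F^e$, $\F^d$ and
$\F^u$ for the pointwise, equal, discrete and uniform limits of sequences from
$\F$. Starting from $B_0=E_0=D_0=C(X)$, put
\[
B_{n+1}=B_n^p,\qquad E_{n+1}=E_n^e,\qquad D_{n+1}=D_n^d,\qquad
\EIJ_n=(\I,\J)_n(C(X)).
\]
Clearly $D_n\subset E_n\subset B_n\cap\EIJ_n$. Both $D_n$ and $B_n$ are closed
under composition with continuous functions of finitely many variables. By the
Lebesgue--Hausdorff theorem, $B_n$ is the class of $\Sigma^0_{n+1}$-measurable
functions (see \cite[Proposition 3.14]{CL2}).

\subsection{The c-types}

The ideal $\fin\otimes\fin$ consists of the subsets of $\omega^2$ which meet
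all but finitely many columns $\{c\}\times\omega$ in a finite set. We write
$\fin\otimes\fin\sqsubseteq\K$ if, for some bijection $\omega\to\omega^2$, the
preimages of its members are in $\K$. A family $\Z$ of non-empty finite sets is
\emph{$\K^*$-universal} if every $F\in\K^*$ contains a member of $\Z$. The
ideal $\K$ is \emph{$\omega$-diagonalizable by $\K^*$-universal sets} if there
are such families $\Z_0,\Z_1,\dots$ for which every $F\in\K^*$ meets all
members of some $\Z_N$.

The three \emph{c-types} of \cite{KS} are obtained from Definition \ref{types}
by using this property in place of $\omega$-$+$-diagonalizability, and
$\fin\otimes\fin\sqsubseteq\K$ in place of ``$\K$ is not weakly Ramsey''. The
counterpart of Theorem \ref{dichq} is also known (see \cite[Theorem 2.16]{La},
\cite{LR} and \cite{KZ}).

\begin{theorem}\label{dichc}
A proper coanalytic ideal $\K$ with $\fin\otimes\fin\not\sqsubseteq\K$ is
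$\omega$-diagonalizable by $\K^*$-universal sets.
\end{theorem}

According to \cite[Theorem 5.12]{KS}, for each $n\geq1$ the three c-types are
characterized by $\EIJ_n=E_n$, $\EIJ_n=B_n$ and $\EIJ_n\supset E_{n+1}$,
respectively, each required for all $X$. We now determine which parts of this
statement hold.

\subsection{The classical classes}

The next two lemmas are classical. The first belongs to the theory of
Cs\'asz\'ar and Laczkovich (see \cite{CL1} and \cite{CL2}), and the second is
the insertion theorem of Hahn and Sierpi\'nski (cf.\ \cite{To}). We include
their proofs.

\begin{lemma}\label{density}
$B_n\subset D_n^u$ and $D_n^e=B_n^e=E_{n+1}$ for every $n\in\omega$.
\end{lemma}

\begin{proof}
Changing the $i$-th term of a sequence by at most $2^{-i}$ shows that
$(\F^u)^e=\F^e$ and $(\F^u)^p=\F^p$. So the equalities follow from the
inclusion, which we prove by induction. Let $f\in B_{n+1}$ and $\delta>0$. By
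the inductive hypothesis, $f=\lim f_m$ with $f_m\in D_n$. Define functions in
$D_n$ by
\begin{gather*}
t_{m,s}=\min\Bigl\{1,\ s\max_{m\leq j\leq s}(|f_j-f_m|-\delta)^+\Bigr\}
\qquad(m<s),\\
g_s=f_0+\sum_{m<s}t_{0,s}\cdots t_{m,s}\,(f_{m+1}-f_m).
\end{gather*}
Given $x$, let $r$ be least such that $|f_j(x)-f_r(x)|\leq\delta$ for all
$j\geq r$. For large $s$ we have $t_{m,s}(x)=1$ for $m<r$ and $t_{r,s}(x)=0$,
so $g_s(x)=f_r(x)$. Thus $(g_s)$ converges discretely to a function within
$\delta$ of $f$.
\end{proof}

\begin{lemma}\label{insert}
Suppose that $u_N\leq f\leq l_N$ for $N\in\omega$, where each $u_N$ is an
infimum and each $l_N$ a supremum of a sequence from $B_n$ (infinite values are
allowed). Then there are $h_N\in B_n$ with $u_M\leq h_N\leq l_M$ whenever
$M\leq N$.
\end{lemma}

\begin{proof}
Write $u=\max_{M\leq N}u_M$ as a decreasing limit of $a_j\in B_n$, and
$l=\min_{M\leq N}l_M$ as an increasing limit of $b_j\in B_n$. With
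$b_{-1}=-\infty$, put
\[
h_N=\sup_{j\geq0}\min(a_j,b_j)=\inf_{j\geq0}\max(a_j,b_{j-1}).
\]
To check the equality, fix a point. If there is a least $r$ with $a_r\leq b_r$,
both sides equal $\max(a_r,b_{r-1})\in[u,l]$. Otherwise $u=l$ and both sides
have this value. The two formulas show that the sets $\{h_N>a\}$ and
$\{h_N<a\}$ are $\Sigma^0_{n+1}$.
\end{proof}

\subsection{Inclusions for the three c-types}

Universal families were used to bound the Baire class of an ideal limit in
\cite{LR}, \cite{FS} and \cite{KS}. Combining them with insertion handles two
c-types together.

\begin{proposition}\label{upperc}
For all $n\in\omega$, pairs of the first c-type satisfy $\EIJ_n=E_n$, and pairs
of the second c-type satisfy $\EIJ_n\subset B_n$.
\end{proposition}

\begin{proof}
Let $f$ be an $(\I,\J)$-equal limit of $f_i\in B_n$. By induction it suffices
to show that $f\in E_{n+1}$ in the first case and $f\in B_{n+1}$ in the second.
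For a family $\Z$ of non-empty finite sets put
\[
u_\Z=\inf_{Z\in\Z}\max_{i\in Z}(f_i+\eps_i),\qquad
l_\Z=\sup_{Z\in\Z}\min_{i\in Z}(f_i-\eps_i).
\]
If $\Z$ is $(\I\sqcup L_m)^*$-universal, then each $F_x\setminus L_m$ contains
a member of $\Z$. Hence
\begin{equation}\label{sand}
u_\Z-2^{1-m}\leq f\leq l_\Z+2^{1-m}\quad\text{on }X.
\end{equation}
On the other hand,
\begin{equation}\label{tight}
l_\Z(x)\leq f(x)\leq u_\Z(x)\quad\text{if $F_x$ meets every member of $\Z$.}
\end{equation}

In the first case, let $(\Z_N)$ diagonalize $\I\sqcup(L_m)$. Then \eqref{sand}
holds for all $m$, so $u_{\Z_N}\leq f\leq l_{\Z_N}$. By \eqref{tight}, at each
point both inequalities are equalities for some $N$. The functions from Lemma
\ref{insert} therefore converge discretely to $f$, and $f\in B_n^e=E_{n+1}$.

In the second case, let $(\Z_{m,N})_N$ diagonalize $\I\sqcup L_m$. Apply Lemma
\ref{insert} to the countably many pairs of bounds \eqref{sand} with
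$\Z=\Z_{m,N}$. By \eqref{tight}, for all $x$ and $m$ both bounds in one of
these pairs are within $2^{1-m}$ of $f(x)$. So the inserted functions converge
pointwise to $f$.
\end{proof}

\begin{proposition}\label{lowerc}
Let $n\geq1$ and let $h_m\in E_n$ converge discretely to $f$. Then
$f\in\EIJ_n$ if the pair has the third c-type, or if it has the second c-type
and $|h_m-f|\leq2^{-m}$ for all $m$.
\end{proposition}

\begin{proof}
Let $(\sigma_1,\sigma_2)\colon\omega\to\omega^2$ witness
$\fin\otimes\fin\sqsubseteq\K=\I\sqcup(A_m)$, where $(A_m)\subset\J$ is
constant for the third c-type. The map
$k(i)=\min\{m:\sigma_1(i)=m\text{ or }i\in A_m\}$ has its fibers in $\K$. A set
which is finite in each fiber is finite in each $\sigma_1^{-1}(m)$ and each
$A_m$. It is therefore in $\K$, and in $\I$ by \eqref{drop}.

Passing to subsequences, choose $g_{m,i}\in E_{n-1}$ such that, for all $m$ and
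$x$, $|g_{m,i}(x)-h_m(x)|<2^{-i}$ for large $i$. Lemma \ref{transfer} applies
to $f_i=g_{k(i),i}\in\EIJ_{n-1}$, since each $R_x$ is finite in each fiber.
\end{proof}

\subsection{Examples}

\begin{example}\label{strict}
Let $X=\R$ and $n\geq1$. Take $P\in\Sigma^0_{n+1}\setminus\Pi^0_{n+1}$ and
write it as an increasing union of sets $P_m\in\Pi^0_n$. For a closed set $F$,
the functions $(1-j\,d(\cdot,F))^+$ converge discretely to $\chi_F$. Taking
complements and increasing unions, we get $\chi_{P_m}\in D_n$ and
$\chi_P\in D_{n+1}\setminus B_n$.

The functions $h_m=\max_{j\leq m}2^{-j}\chi_{P_j}\in D_n$ converge discretely
to a function $\varphi$ with $|h_m-\varphi|\leq2^{-m}$. In particular
$\varphi\in B_n$. But $\varphi\notin E_n$. If it were an equal limit of
$f_i\in B_{n-1}$, then
$\R\setminus P=\{\varphi=0\}=\bigcup_j\bigcap_{i\geq j}\{|f_i|\leq\eps_i\}$
would be $\Sigma^0_{n+1}$.
\end{example}

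\begin{example}\label{counter}
There are two pairs of non-orthogonal Borel ideals on $\omega^2$ such that, for
$X=(2^\omega)^\omega$,
\begin{itemize}
\item[(a)] one has the second c-type, and $B_n\not\subset\EIJ_n$ for every
$n\geq1$;
\item[(b)] the other has the third c-type, and $E_2\not\subset\EIJ_1$.
\end{itemize}
\end{example}

\begin{proof}
For (b) take $\I=\fin\otimes\fin$ and $\J=\fin$. For (a) let $\I$ consist of
the members of $\fin\otimes\fin$ which are finite in every odd column, and let
$\J$ be generated by the odd columns and the finite sets. Adjoining the odd
columns to this $\I$ gives $\fin\otimes\fin$. A single $A\in\J$ misses some odd
column $\{c\}\times\omega$, and then the families $\Z_N=\{\{(c,j)\}:j\geq N\}$
diagonalize $\I\sqcup A$. So the types are as stated. All four ideals are
contained in $\fin\otimes\fin$, so neither pair is orthogonal.

For either pair, let $f\in(\I,\J)(B_{n-1})$. For even $c$ we have
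$\eps_{(c,j)}\to0$ as $j\to\infty$. Hence $f_{(c,j)}\to f$ uniformly on
\[
\{x:(c,j)\in F_x\text{ for all }j\geq N\}.
\]
These sets, for even $c$ and $N\in\omega$, cover $X$ because
$\I\subset\fin\otimes\fin$. Thus
\begin{equation}\label{dec}
X=\textstyle\bigcup_mY_m,\quad\text{where each $f\upharpoonright Y_m$ is
$\Sigma^0_n(Y_m)$-measurable.}
\end{equation}

It is well known that \eqref{dec} fails for some $f\in B_n$ (see \cite{CMPS}).
Here is a diagonal argument. Let $U\subset2^\omega\times X$ be a $\Sigma^0_n$
set universal for $\Sigma^0_n(X)$ (see \cite[22.3]{Ke}). Put
$W_m=\{x:(x_m,x)\in U\}$ and $f=\sum_m3^{-m}\chi_{W_m}\in B_n$. Suppose that
\eqref{dec} holds. Since $(a_m)\mapsto\sum_m3^{-m}a_m$ embeds $2^\omega$ in
$\R$, the set $Y_m\setminus W_m$ is $\Sigma^0_n$ in $Y_m$. So it equals
$\{x\in Y_m:(z_m,x)\in U\}$ for some $z_m\in2^\omega$. The point $z=(z_m)$ lies
in some $Y_m$, and then $z\notin W_m$ if and only if $z\in W_m$, which is
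absurd.

Now (a) follows because $\EIJ_{n-1}\subset B_{n-1}$ by Proposition
\ref{upperc}. For (b) take $n=1$ and note that $B_1\subset E_2$ by Lemma
\ref{density}.
\end{proof}

\begin{remark}
Part (b) contradicts the case $\alpha=1$ of \cite[Lemma 5.7]{KS}, which is
attributed there to \cite{FS} and is used for both refuted assertions. Also,
the second c-type does not determine $\EIJ_n$. If all columns are treated like
the odd ones in (a), the pair still has the second c-type, but $\EIJ_n=B_n$.
Indeed, if $g_j\to f$ pointwise, then $f_{(c,j)}=g_j$ and $\eps_{(c,j)}=2^{-c}$
satisfy \eqref{conv}.
\end{remark}

\subsection{Definable ideals}

\begin{theorem}\label{mainc}
Let $\I$ be a coanalytic ideal, let $\J$ be an ideal not orthogonal to it, and
let $1\leq n<\omega$. Then $(\I,\J)$ has
\begin{enumerate}
\item the first c-type if and only if $\EIJ_n=E_n$ for all perfectly normal
$X$;
\item the second c-type if and only if $\EIJ_n\subset B_n$ for all perfectly
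normal $X$, and $\EIJ_n\neq E_n$ for $X=\R$;
\item the third c-type if and only if $\EIJ_n\supset D_{n+1}$ for all perfectly
normal $X$. For $n\geq2$ one may replace $D_{n+1}$ by $E_{n+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{upperc} and \ref{lowerc} give the forward implications. The
inequality in (2) is witnessed by the function $\varphi$ of Example
\ref{strict}. For the third c-type and $n\geq2$, Lemma \ref{density} also gives
\[
\EIJ_n\supset(\EIJ_{n-1})^e\supset D_n^e=E_{n+1}\supset D_{n+1}.
\]
By Theorem \ref{dichc} the pair has one of the c-types. The three conditions on
the right exclude each other, since $D_{n+1}\not\subset B_n$ for $X=\R$ by
Example \ref{strict}. The converse implications follow.
\end{proof}

\begin{remark}
Since $E_n\neq B_n$ on $\R$, part (2) shows that a pair with $\EIJ_n=B_n$ for
all $X$ has the second c-type. Thus Theorem \ref{mainc} contains every
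assertion of \cite[Theorem 5.12]{KS} except the two refuted in Example
\ref{counter}.
\end{remark}

\end{document}
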